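\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[utf8]{inputenc} \usepackage[T1]{fontenc} \usepackage{lmodern}
\usepackage{hyperref}
\usepackage{enumitem}

\newcommand{\IC}{\mathbb{C}} \newcommand{\IN}{\mathbb{N}} \newcommand{\IR}{\mathbb{R}}
\newcommand{\IT}{\mathbb{T}} \newcommand{\IZ}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}} \newcommand{\CD}{\mathcal{D}} \newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}} \newcommand{\CL}{\mathcal{L}} \newcommand{\CU}{\mathcal{U}}
\newcommand{\CZ}{\mathcal{Z}}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\eins}{\mathbf{1}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ad}{\operatorname{Ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\com}{\operatorname{c}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cstar}{\ensuremath{\mathrm{C}^*}}
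\newcommand{\set}[1]{\left\{#1\right\}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{nota}[theorem]{Notation}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title[Unitary regularity of strongly self-absorbing actions]{Strongly self-absorbing \cstar-dynamical systems are unitarily regular}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every semi-strongly self-absorbing action $\gamma$ of a second-countable, locally compact group is unitarily regular. This answers a question of Szab\'o and removes the extra hypothesis from his extension theorem: an equivariant extension of separable, $\gamma$-absorbing \cstar-dynamical systems is always $\gamma$-absorbing. The proof shows that commutators of unitaries are null-homotopic in the fixed-point algebra of the sequence algebra, and it does not pass through equivariant Jiang-Su stability. We also settle the remaining part of the question, in the negative. There is a strongly self-absorbing action of an amenable group on the universal UHF algebra for which this fixed-point algebra is not $K_1$-injective.
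\end{abstract}

\maketitle

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

\noindent
Two of the deeper results on a strongly self-absorbing \cstar-algebra $\CD$ were first proved under a hypothesis on the unitary group of $\CD$, such as $K_1$-injectivity. One is the permanence of $\CD$-stability under extensions, due to Toms-Winter \cite{TomsWinter07} and Kirchberg \cite{Kirchberg04}. The other is the asymptotic uniqueness theorem of Dadarlat-Winter \cite{DadarlatWinter09}. Winter \cite{Winter11} removed the hypothesis by showing that $\CD$ absorbs the Jiang-Su algebra $\CZ$. Szab\'o developed the equivariant theory in \cite{SzaboI, SzaboII, SzaboIII}. There the hypothesis becomes \emph{unitary regularity}: the commutator of two almost invariant unitaries can be joined to the unit through almost invariant unitaries. The main theorem of \cite{SzaboII} states that, for a semi-strongly self-absorbing action $\gamma: G\curvearrowright\CD$, the separable $\gamma$-absorbing systems are closed under extensions if and only if $\gamma$ is unitarily regular. In \cite[5.1]{SzaboII} it is asked whether this condition is automatic. The same question asks about two stronger conditions on the fixed-point algebra $\CF_\gamma$ of the sequence algebra $\CD_\infty$. Are all unitary commutators in $\CF_\gamma$ null-homotopic? Is $\CF_\gamma$ even $K_1$-injective?

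The positive results known so far come mainly from equivariant $\CZ$-stability, which implies all three conditions. It is automatic for countable amenable groups by work of Matui-Sato \cite{MatuiSato14}, Sato \cite{Sato19} and Szab\'o \cite{SzaboKP, SzaboSI}, and Gardella \cite{Gardella26} has recently obtained it for amenable actions of countable groups. It fails already for a product type circle action on the CAR algebra, because $\CF_\gamma$ can have characters; see \cite[5.4]{SzaboII}. Unitary regularity has therefore remained a hypothesis in later work, and it is recorded as an open problem in \cite{SzaboIII} and \cite{LiPaglieroSzabo25}.

In this paper we answer all parts of the question. For every second-countable, locally compact group $G$ and every semi-strongly self-absorbing action $\gamma$, the group $\CU(\CF_\gamma)/\CU_0(\CF_\gamma)$ is abelian and $\gamma$ is unitarily regular; see Theorem \ref{main}. The extension theorem, the strong asymptotic uniqueness theorem and the strengthened McDuff-type theorem thus hold with no extra hypothesis; see Corollary \ref{consequences}. In contrast, $\CF_\gamma$ need not be $K_1$-injective, even when $G$ is amenable and $\CD$ is a UHF algebra; see Theorem \ref{counterexample}.

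The positive result is proved in the second and third sections. The only property of $\CF_\gamma$ that we need is that every separable subalgebra has commuting copies which are permuted by inner automorphisms. We borrow two devices. The first is a counting argument of Dadarlat-R{\o}rdam \cite[1.3]{DadarlatRordam09}, in the form given to it by Winter \cite[1.3]{Winter11}. The second is Winter's method of merging commuting order zero maps \cite[2.3, 2.4]{Winter11}. Winter uses simplicity to produce an order zero map whose defect is small compared to the unit. Characters rule this out; for their role as an obstruction to $\CZ$-stability, see \cite{KirchbergRordam15} and the recent preprint \cite{OpenAI26}, neither of which is used here. The new point is that a unitary commutator can be rewritten so that both of its entries are trivial on every character. The defect then only has to be small on a hereditary subalgebra of the commutator ideal, and this can always be arranged. Two rotations of $2\times 2$ matrices finish the proof.

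The counterexample occupies the fourth section. It is a shift on a chain of matrix algebras, combined with a gauge action of an infinite torus. We make its flip approximately inner by the Rokhlin tower method, which goes back to Herman-Ocneanu \cite{HermanOcneanu84} in the \cstar-setting and was applied to strongly self-absorbing actions in \cite{Szabo19}. The failure of $K_1$-injectivity is detected by a three-dimensional mapping degree.

References to \cite{SzaboII} follow the numbering of the preprint version, in which the introduction is Section 0.


\section{Preliminaries}

\begin{nota}
The following conventions are in force throughout.
\begin{itemize}[leftmargin=*]
\item $G$ is a second-countable, locally compact group, and actions are point-norm continuous. Tensor products are minimal.
\item $\CU(A)$ is the unitary group of a unital \cstar-algebra $A$, and $\CU_0(A)$ is the component of the unit. We write $\com(u,v)=uvu^*v^*$.
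\item We write $x=_\eps y$ for $\|x-y\|\leq\eps$.
\item Let $\alpha: G\curvearrowright A$ be an action on a unital \cstar-algebra, $\eps>0$ and $K\subset G$ compact. Then $\CU(A^\alpha_{\eps,K})$ is the set of unitaries $u$ with $\alpha_g(u)=_\eps u$ for all $g\in K$, and $\CU_0(A^\alpha_{\eps,K})$ is the path component of $\eins$ in this set.
\item We put $A_\infty=\ell^\infty(\IN,A)/c_0(\IN,A)$, which contains $A$ as the constant sequences. The elements fixed by the componentwise action of $G$ form a \cstar-algebra $\CF_\alpha\subset A_\infty$. In \cite{SzaboII} it is denoted $(A_{\infty,\alpha})^{\alpha_\infty}$.
\end{itemize}
\end{nota}

\begin{rem} \label{uniform}
If $(x_m)_m$ represents an element of $\CF_\alpha$, then the maps $g\mapsto\alpha_g(x_m)$ are equicontinuous by \cite[1.11]{SzaboII}. Hence $\|\alpha_g(x_m)-x_m\|\to 0$ uniformly on compact subsets of $G$.
\end{rem}

\begin{defi}[see {\cite{SzaboI} and \cite[1.2, 1.5, 1.17, 2.1]{SzaboII}}] \label{definitions}
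Let $\CD$ be a separable, unital \cstar-algebra with an action $\gamma$, and let $A$ be a unital \cstar-algebra with an action $\alpha$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Two unital, equivariant $*$-homomorphisms $\phi_1,\phi_2: (\CD,\gamma)\to(A,\alpha)$ are approximately $G$-unitarily equivalent if there are unitaries $w_m\in A$ such that $\ad(w_m)\circ\phi_1\to\phi_2$ in point-norm and $\|\alpha_g(w_m)-w_m\|\to 0$ uniformly on compact sets. They are strongly asymptotically $G$-unitarily equivalent if, for all $\eps$ and $K$, the sequence can be replaced by a continuous path $[0,\infty)\to\CU(A^\alpha_{\eps,K})$ that starts at $\eins$.
\item $\gamma$ is strongly self-absorbing if $\id_\CD\otimes\eins: (\CD,\gamma)\to(\CD\otimes\CD,\gamma\otimes\gamma)$ is approximately $G$-unitarily equivalent to an equivariant isomorphism. It is semi-strongly self-absorbing if it is strongly cocycle conjugate to such an action. Here ``strongly'' means that the cocycle is a limit of coboundaries, uniformly on compact sets.
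\item $\alpha$ is unitarily regular if for all $\eps>0$ and compact $K\subset G$ there is $\delta>0$ with $\com(u,v)\in\CU_0(A^\alpha_{\eps,K})$ for all $u,v\in\CU(A^\alpha_{\delta,K})$.
\end{enumerate}
If $\gamma$ is semi-strongly self-absorbing, an action $\beta$ on a separable \cstar-algebra is called $\gamma$-absorbing if it is cocycle conjugate to $\beta\otimes\gamma$. In that case the two actions are strongly cocycle conjugate; see \cite[1.6]{SzaboII}.
\end{defi}

We need two facts from the general theory. Neither of them requires unitary regularity.

\begin{prop}[see {\cite[2.6, 2.8]{SzaboII}}] \label{known}
Let $\gamma: G\curvearrowright\CD$ be semi-strongly self-absorbing. Let $n\geq 1$ and $\eps>0$, let $S\subset\CD$ be finite and $K\subset G$ compact.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item There is a unital $*$-homomorphism $\psi: \CD^{\otimes(n+1)}\to\CD$ with $\psi(x\otimes\eins)=_\eps x$ for $x\in S$ and $\|\psi\circ\gamma_g^{\otimes(n+1)}-\gamma_g\circ\psi\|\leq\eps$ for $g\in K$.
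\item There is $z\in\CU\big((\CD\otimes\CD)^{\gamma\otimes\gamma}_{\eps,K}\big)$ with $z(x\otimes\eins)z^*=_\eps\eins\otimes x$ and $z(\eins\otimes x)z^*=_\eps x\otimes\eins$ for $x\in S$.
\end{enumerate}
\end{prop}

Indeed, all finite tensor powers of $\gamma$ are strongly cocycle conjugate to $\gamma$, and so are semi-strongly self-absorbing. Part (i) is \cite[2.8]{SzaboII} for the absorption of $\gamma^{\otimes n}$ by $\gamma$. Part (ii) is \cite[2.6]{SzaboII} for the identity and the flip of $\CD\otimes\CD$.

\begin{rem} \label{order-zero}
Let $B$ be a unital \cstar-algebra, and put
\[
P=\set{f\in\CC([0,1],M_2) \mid f(0)\in\IC\eins}.
\]
The c.p.c.\ order zero maps $\phi: M_2\to B$ correspond to the unital $*$-homomorphisms $\hat\phi: P\to B$ via $\phi(x)=\hat\phi(t\mapsto tx)$; see \cite{WinterZacharias09}.

Suppose that $y\in B$ satisfies $y^2=0$, and put $b=y^*y$. If $y=\nu b^{1/2}$ is the polar decomposition in $B^{**}$, then $\nu^*\nu\perp\nu\nu^*$, and
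\[
\kappa_y: M_2(\overline{bBb})\to B,\qquad (c_{ij})\mapsto c_{11}+c_{12}\nu^*+\nu c_{21}+\nu c_{22}\nu^*
\]
is a $*$-homomorphism. If $\|y\|\leq 1$, then $x\mapsto\kappa_y(x\otimes b)$ is a c.p.c.\ order zero map on $M_2$ that sends $\eins$ to $y^*y+yy^*$.
\end{rem}

The next lemma is due to Winter. We include a short proof.

\begin{lemma}[cf.\ {\cite[2.3, 2.4]{Winter11}}] \label{merge}
Let $\phi_1,\dots,\phi_n: M_2\to B$ be c.p.c.\ order zero maps into a unital \cstar-algebra, with pairwise commuting ranges. Then there is a c.p.c.\ order zero map $\phi: M_2\to\cstar(\eins,\phi_1(M_2),\dots,\phi_n(M_2))$ with
\[
\eins-\phi(\eins)=\prod_{j=1}^n(\eins-\phi_j(\eins)).
\]
\end{lemma}
\begin{proof}
By induction we may assume $n=2$. The algebra $P\otimes P$ consists of those $f\in\CC([0,1]^2,M_2\otimes M_2)$ with $f(s,0)\in M_2\otimes\eins$ and $f(0,t)\in\eins\otimes M_2$ for all $s,t$. Choose a path of unital $*$-homomorphisms $\theta_r: M_2\to M_2\otimes M_2$ with $\theta_0(x)=x\otimes\eins$ and $\theta_1(x)=\eins\otimes x$. The formula
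\[
\mu(x)(s,t)=(s+t-st)\,\theta_{t/(s+t)}(x),\qquad \mu(x)(0,0)=0,
\]
defines a c.p.c.\ order zero map $\mu: M_2\to P\otimes P$ with $(\eins-\mu(\eins))(s,t)=(1-s)(1-t)$. Compose it with the $*$-homomorphism $f_1\otimes f_2\mapsto\hat\phi_1(f_1)\hat\phi_2(f_2)$.
\end{proof}


\section{Exchangeable \cstar-algebras}

\noindent
No group action appears in this section. We isolate a property of unital \cstar-algebras and show that it forces unitary commutators to be null-homotopic. For $j\geq 1$, let $\tau_j$ denote the transposition of $0$ and $j$.

\begin{defi} \label{exchangeable}
A unital \cstar-algebra $B$ is \emph{exchangeable} if the following holds for every separable \cstar-subalgebra $\eins\in C\subset B$ and every $n\geq 1$. There are unital $*$-homomorphisms $\iota_0,\dots,\iota_n: C\to B$ with pairwise commuting ranges and unitaries $w_1,\dots,w_n\in B$, such that $\iota_0$ is the inclusion and
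\begin{equation} \label{eq:exchange}
\ad(w_j)\circ\iota_l=\iota_{\tau_j(l)}\qquad\text{for}~1\leq j\leq n,~0\leq l\leq n.
\end{equation}
\end{defi}

\begin{nota}
For the rest of this section, $B$ is exchangeable and $I\subset B$ is the closed ideal generated by all elements $xy-yx$. We do not assume that $I=B$.
\end{nota}

\begin{lemma} \label{domination}
Let $a\in I$ be positive and $\eps>0$. Then there are a c.p.c.\ order zero map $\phi: M_2\to B$, a positive element $k\in B$ and elements $x_1,\dots,x_n\in B$ with
\[
\phi(\eins)k=k\qquad\text{and}\qquad (a-\eps)_+=\sum_{j=1}^n x_j^*kx_j.
\]
\end{lemma}
\begin{proof}
Let $I'$ be the closed ideal generated by the elements $\psi(\eins)$, where $\psi: M_2\to B$ ranges over all c.p.c.\ order zero maps. By \ref{order-zero}, it contains every element of square zero. Let $\pi$ be an irreducible representation of $B$ whose space contains orthogonal unit vectors $\xi,\eta$. Kadison's transitivity theorem gives $d=d^*$ and $x$ in $B$ with $\pi(d)\xi=\xi$, $\pi(d)\eta=-\eta$ and $\pi(x)\xi=\eta$. Then $d_-xd_+$ has square zero and is not annihilated by $\pi$. Thus all irreducible representations of $B/I'$ are one-dimensional, and so $I\subset I'$.

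Choose c.p.c.\ order zero maps $\psi_1,\dots,\psi_r: M_2\to B$ such that $a$ has distance less than $\eps/2$ from the ideal generated by $\psi_1(\eins),\dots,\psi_r(\eins)$. Apply \ref{exchangeable} to a subalgebra containing their ranges. The maps $\iota_j\circ\psi_j=\ad(w_j)\circ\psi_j$ have commuting ranges. By \ref{merge}, there is a c.p.c.\ order zero map $\psi$ with $\psi(\eins)\geq w_j\psi_j(\eins)w_j^*$ for all $j$. It follows that $(a-\eps/2)_+$ lies in the closed ideal generated by $\psi(\eins)$. Hence there are $0<\delta<1$ and $z_1,\dots,z_n\in B$ such that $k=(\psi(\eins)-\delta)_+$ satisfies
\[
\Big\|(a-\eps/2)_+-\sum_{j=1}^n z_j^*kz_j\Big\|<\eps/2.
\]
By \cite[2.2]{KirchbergRordam02}, there is $e\in B$ with $(a-\eps)_+=\sum_j e^*z_j^*kz_je$. Put $x_j=z_je$ and $\phi(x)=\hat\psi\big(t\mapsto\min(1,t/\delta)\,x\big)$.
\end{proof}

The next lemma adapts the counting argument of \cite[1.3]{DadarlatRordam09} and \cite[1.3]{Winter11}. The defect of the order zero map cannot be made small in general, but it becomes small after multiplication with $(a-\eps)_+$.

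\begin{lemma} \label{small-defect}
Let $C_0\subset B$ be a separable \cstar-subalgebra, $a\in I\cap C_0$ a positive element and $\eps>0$. Then there are a c.p.c.\ order zero map $\Phi: M_2\to B\cap C_0'$ and an element $y\in B$ with
\[
y^2=0\qquad\text{and}\qquad y^*y=(a-\eps)_+(\eins-\Phi(\eins)).
\]
\end{lemma}
\begin{proof}
Take $\phi$, $k$ and $x_1,\dots,x_n$ from \ref{domination}, and put $h=\phi(\eins)$. Let $C$ be generated by $\eins$, $C_0$, $\phi(M_2)$, $k$ and the $x_j$. Choose $\iota_0,\dots,\iota_n$ and $w_1,\dots,w_n$ for $C$ and this number $n$. Applying \ref{merge} to $\iota_1\circ\phi,\dots,\iota_n\circ\phi$, we obtain a c.p.c.\ order zero map $\Phi: M_2\to B\cap C'$ with
\[
r:=\eins-\Phi(\eins)=\prod_{l=1}^n\iota_l(\eins-h).
\]
For $1\leq j\leq n$, equation \eqref{eq:exchange} gives
\[
d_j:=w_j(kr)w_j^*=\iota_j(k)\prod_{0\leq l\leq n,\ l\neq j}\iota_l(\eins-h).
\]
All factors in these products commute. The element $d_j$ contains the factor $\iota_j(k)$, whereas $r$ and each $d_l$ with $l\neq j$ contain the factor $\iota_j(\eins-h)$. Since $k(\eins-h)=0$, the positive elements $r,d_1,\dots,d_n$ are pairwise orthogonal. Put
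\[
y=\sum_{j=1}^n d_j^{1/2}w_jx_j.
\]
Since $r$ commutes with $C$, we get
\[
y^*y=\sum_{j=1}^n x_j^*w_j^*d_jw_jx_j=\sum_{j=1}^n x_j^*krx_j=(a-\eps)_+r.
\]
Moreover $ry=0$. Hence $(y^*y)y=0$, and so $y^2=0$.
\end{proof}

We can now prove the main result of this section.

\begin{theorem} \label{abelian}
If $B$ is exchangeable, then $\com(u,v)\in\CU_0(B)$ for all $u,v\in\CU(B)$. Equivalently, $\CU(B)/\CU_0(B)$ is abelian.
\end{theorem}
\begin{proof}
Below, $*$-homomorphisms are tacitly extended to unitizations. Let $R_t\in M_2$ be the rotation by the angle $\pi t/2$.

\emph{Step 1: reduction to the ideal $I$.}
Apply \ref{exchangeable} to $\cstar(u,v)$ and $n=2$. The unitaries $\iota_1(u)$ and $\iota_2(v)$ commute with each other and with $u$ and $v$. Therefore
\[
\com(u,v)=\com\big(u\,\iota_1(u)^*,\,v\,\iota_2(v)^*\big).
\]
We have $u\,\iota_1(u)^*=\com(u,w_1)\in\eins+I$, and likewise $v\,\iota_2(v)^*\in\eins+I$. So we may assume $u,v\in\eins+I$.

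Put $C_0=\cstar(u,v)$ and $a=|u-\eins|^2+|v-\eins|^2\in I\cap C_0$. Then $u-\eins$ and $v-\eins$ lie in $\overline{aC_0a}$. As $\eps\to 0$, the algebras
\[
J=\overline{(a-\eps)_+C_0(a-\eps)_+}
\]
increase, and their union is dense in $\overline{aC_0a}$. By polar decomposition, $u$ and $v$ are thus homotopic to unitaries in $\eins+J$ if $\eps$ is small enough. We fix such an $\eps$, keep $a$ and $C_0$, and assume from now on that $u,v\in\eins+J$.

Choose $\Phi$ and $y$ as in \ref{small-defect}, and put $b=y^*y$. Since $\Phi$ commutes with $J$, there is a $*$-homomorphism $\rho: J\otimes P\to B$ with $\rho(x\otimes f)=x\hat\Phi(f)$. Here we identify
\[
J\otimes P=\set{f\in\CC([0,1],J\otimes M_2) \mid f(0)\in J\otimes\eins}.
\]
Let $L\subset J\otimes P$ be the ideal of functions that vanish at $t=1$. The function $t\mapsto(1-t)(a-\eps)_+\otimes\eins$ is strictly positive in $L$, and $\rho$ maps it to $b$. Hence
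\begin{equation} \label{eq:support}
\rho(L)\subset\overline{bBb}.
\end{equation}

\emph{Step 2: the first rotation.}
Define unitaries $U,V\in\eins+J\otimes P$ by
\begin{align*}
U(t)&=\diag(u,\eins)\,R_t\diag(\eins,u)R_t^*,\\
V(t)&=R_t\diag(v,\eins)R_t^*\,\diag(\eins,v).
\end{align*}
Their values at $t=0$ are $u\otimes\eins$ and $v\otimes\eins$. Replacing $t$ by $st$ for $0\leq s\leq 1$ gives homotopies in $\eins+J\otimes P$ to these constant functions. Thus $\rho(U)$ is homotopic to $u$ and $\rho(V)$ to $v$. It suffices to show that $\rho(\com(U,V))\in\CU_0(B)$. Note that
\begin{equation} \label{eq:endpoint}
U(1)=\diag(u^2,\eins)\in\eins+J\otimes e_{11},\qquad V(1)=\diag(\eins,v^2)\in\eins+J\otimes e_{22}.
\end{equation}

\emph{Step 3: the second rotation.}
We pass to $2\times 2$ matrices over $J\otimes P$ and let $R_s$ act on the new matrix coordinate. Put
\[
Z_s=\com\big(U\oplus\eins,\ R_s(V\oplus\eins)R_s^*\big)\in\eins+M_2(J\otimes P),\qquad 0\leq s\leq 1.
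\]
Then $Z_0=\com(U,V)\oplus\eins$ and $Z_1=\com(U\oplus\eins,\eins\oplus V)=\eins$. By \eqref{eq:endpoint}, the values at $t=1$ of the two entries of the commutator $Z_s$ lie in $\eins+M_2(J\otimes e_{11})$ and $\eins+M_2(J\otimes e_{22})$, respectively. So these values commute, which means that $Z_s\in\eins+M_2(L)$ for every $s$.

By \eqref{eq:support}, we may apply first $\id_{M_2}\otimes\rho$ and then the map $\kappa_y$ from \ref{order-zero} to the path $(Z_s)_s$. Since $\kappa_y(x\oplus 0)=x$, the result is a path in $\CU(B)$ from $\rho(\com(U,V))$ to $\eins$.
\end{proof}


\section{Unitary regularity and extensions}

\noindent
We now return to actions and check that \ref{abelian} applies to $\CF_\gamma$. We will also have to move elements that are not fixed by $\gamma$, so we prove slightly more than exchangeability.

\begin{prop} \label{copies}
Let $\gamma: G\curvearrowright\CD$ be semi-strongly self-absorbing. Let $C\subset\CD_\infty$ be a separable \cstar-subalgebra and $n\geq 1$. Then there are unital $*$-homomorphisms $\iota_0,\dots,\iota_n: \CD_\infty\to\CD_\infty$ with pairwise commuting ranges and unitaries $w_1,\dots,w_n\in\CF_\gamma$, such that $\iota_l(\CF_\gamma)\subset\CF_\gamma$ and
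\[
\iota_0(x)=x,\qquad w_j\iota_l(x)w_j^*=\iota_{\tau_j(l)}(x)
\]
for all $x\in C$ and all $j,l$. In particular, $\CF_\gamma$ is exchangeable.
\end{prop}
\begin{proof}
Choose a dense sequence in $C$, and a representing sequence for each of its members. Let $S_m\subset\CD$ consist of the $m$-th entries of the first $m$ representing sequences. Let $K_m$ be an increasing sequence of compact sets with union $G$. Choose $\psi_m$ and $z_m$ as in \ref{known} for the triple $(1/m,S_m,K_m)$.

Number the factors of $\CD^{\otimes(n+1)}$ from $0$ to $n$. Write $x^{[l]}$ for $x\in\CD$ placed in the factor $l$, and $z^{[0,j]}$ for $z\in\CD\otimes\CD$ placed in the factors $0$ and $j$. Define
\[
\iota_l\big((x_m)_m\big)=\big(\psi_m(x_m^{[l]})\big)_m,\qquad w_j=\big(\psi_m(z_m^{[0,j]})\big)_m.
\]
The $\iota_l$ are unital $*$-homomorphisms with commuting ranges. For $g\in K_m$ we have
\[
\big\|\gamma_g\big(\psi_m(x_m^{[l]})\big)-\psi_m(x_m^{[l]})\big\|\leq\|x_m\|/m+\|\gamma_g(x_m)-x_m\|.
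\]
Thus $\iota_l(\CF_\gamma)\subset\CF_\gamma$, and the same estimate shows that $w_j\in\CF_\gamma$. The remaining identities hold on the dense sequence by the choice of $\psi_m$ and $z_m$, and hence on all of $C$.
\end{proof}

The following is the main result of the paper.

\begin{theorem} \label{main}
Let $G$ be a second-countable, locally compact group. Let $\gamma: G\curvearrowright\CD$ be a semi-strongly self-absorbing action on a separable, unital \cstar-algebra. Then:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item the commutator subgroup of $\CU(\CF_\gamma)$ is contained in $\CU_0(\CF_\gamma)$;
\item $\gamma$ is unitarily regular. More precisely, if $K\subset G$ is compact and $0<\delta<\eps/4$, then $\com(u,v)\in\CU_0(\CD^\gamma_{\eps,K})$ for all $u,v\in\CU(\CD^\gamma_{\delta,K})$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i): Combine \ref{copies} and \ref{abelian}.

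(ii): Apply \ref{copies} to $C=\CD$ and $n=2$, and put $w=\com(w_1,w_2)$. As $\tau_1\tau_2\tau_1\tau_2(0)=1$, we have $wxw^*=\iota_1(x)$ for all $x\in\CD$. So $w\CD w^*$ commutes with $\CD$. By (i), we can write $w=e^{ih_1}\cdots e^{ih_r}$ with self-adjoint elements $h_j\in\CF_\gamma$. Represent each $h_j$ by a sequence of self-adjoint elements $h_{j,m}\in\CD$.

Let $u,v\in\CU(\CD^\gamma_{\delta,K})$, and choose $0<\eta<1$ with $4\delta+4\eta\leq\eps$. For a fixed $m$, consider the path
\[
z_t=e^{ith_{1,m}}\cdots e^{ith_{r,m}},\qquad 0\leq t\leq 1.
\]
It satisfies $\|\gamma_g(z_t)-z_t\|\leq\sum_j\|\gamma_g(h_{j,m})-h_{j,m}\|$. By \ref{uniform}, and since $wuw^*$ commutes with $v$, we can choose $m$ so large that
\[
z_t\in\CU(\CD^\gamma_{\eta,K})~\text{for all}~t\qquad\text{and}\qquad\com(z_1uz_1^*,v)=_\eta\eins.
\]
The path $t\mapsto\com(z_tuz_t^*,v)$ starts at $\com(u,v)$ and stays in $\CU(\CD^\gamma_{4\delta+4\eta,K})$. By functional calculus, its endpoint can be joined to $\eins$ through unitaries within distance $\eta$ of $\eins$. All such unitaries belong to $\CU(\CD^\gamma_{2\eta,K})$. Hence $\com(u,v)\in\CU_0(\CD^\gamma_{\eps,K})$.
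\end{proof}

\begin{cor} \label{consequences}
Let $\gamma: G\curvearrowright\CD$ be any semi-strongly self-absorbing action, and let $\alpha: G\curvearrowright A$ be an action on a separable \cstar-algebra.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item Let $J\subset A$ be an $\alpha$-invariant ideal. Then $\alpha$ is $\gamma$-absorbing if and only if the induced actions on $J$ and on $A/J$ are $\gamma$-absorbing.
\item If $A$ is unital and $\alpha$ is $\gamma$-absorbing, then any two unital, equivariant $*$-homomorphisms $(\CD,\gamma)\to(A,\alpha)$ are strongly asymptotically $G$-unitarily equivalent. In particular, this applies to the two factor embeddings of $\CD$ into $\CD\otimes\CD$.
\item If $\alpha$ is $\gamma$-absorbing, then $\alpha$ and $\alpha\otimes\gamma$ are very strongly cocycle conjugate. That is, the cocycle can be chosen as the limit of the coboundaries of a continuous path of unitaries starting at $\eins$. If $G$ is compact, then $\alpha$ and $\alpha\otimes\gamma$ are conjugate.
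\end{enumerate}
\end{cor}
\begin{proof}
Each statement is a theorem of Szab\'o under the additional assumption that $\gamma$ is unitarily regular. See \cite[1.8, 1.9, 4.9]{SzaboII} for (i), \cite[2.15]{SzaboII} for (ii), and the McDuff-type theorems of \cite{SzaboIII} for (iii). The assumption holds by \ref{main}.
\end{proof}


\section{Failure of $K_1$-injectivity}

\noindent
In this section we show that \ref{main}(i) cannot be strengthened to $K_1$-injectivity. The example is built from a spin chain in which the two constant configurations have multiplicity one, while a wall between them has multiplicity two. A configuration with a single wall gives a representation of the gauge-invariant algebra that is scalar far away from the wall. Almost invariant unitaries then give rise to matrix-valued functions with scalar boundary values, and such functions have a degree.

\begin{nota}
Let $\Omega=\IZ\sqcup\bigsqcup_{N\geq 2}\IZ/N\IZ$, on which $\IZ$ acts by translation. Put $H=\IT^\Omega$ and $G_0=H\rtimes\IZ$. The coordinates of $z\in H$ are written $z_n$ for $n\in\IZ$, and $z_{N,k}$ for $k\in\IZ/N\IZ$. We use the following unitary representations of $H$.
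\begin{itemize}[leftmargin=*]
\item For $n\in\IZ$, let $V_n$ be a copy of a fixed Hilbert space $V=\bigoplus_{a,b\in\{0,1\}}V^{a,b}$, where $\dim V^{a,b}$ is $1$ for $a=b$ and $2$ for $a\neq b$. The element $z$ acts on $V_n^{a,b}$ by the scalar $z_n^az_{n+1}^b$.
\item For $N\geq 2$, let $W_N=\ell^2(\IZ/N\IZ)$, where $z$ multiplies the basis vector $\delta_k$ by $z_{N,k}$.
\end{itemize}
Then $H$ acts by conjugation in each factor on the UHF algebra
\[
A=\bigotimes_{n\in\IZ}\CL(V_n)\otimes\bigotimes_{N\geq 2}\CL(W_N).
\]
Let $\sigma$ be the automorphism of $A$ that shifts $\CL(V_n)$ to $\CL(V_{n+1})$ and conjugates each $\CL(W_N)$ by $\delta_k\mapsto\delta_{k+1}$. Together they define an action $\alpha: G_0\curvearrowright A$.

Let $s_n\in\CL(V_n)$ be the projection onto $V_n^{1,0}\oplus V_n^{1,1}$, and let $p_{N,k}\in\CL(W_N)$ be the projection onto $\IC\delta_k$. These projections are fixed by $H$, and we have $\sigma(s_n)=s_{n+1}$ and $\sigma(p_{N,k})=p_{N,k+1}$.
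\end{nota}

\begin{lemma} \label{flip}
The flip on $(A\otimes A,\alpha\otimes\alpha)$ is approximately $G_0$-unitarily equivalent to the identity.
\end{lemma}
\begin{proof}
We write $\sigma$ also for $\sigma\otimes\sigma$. Fix $m\geq 2$. Let $A_m\subset A$ be the product of the factors $\CL(V_n)$ with $|n|\leq m$ and $\CL(W_M)$ with $M\leq m$. Let $f_n\in A\otimes A$ be the unitary that exchanges the two copies of $V_n$. The $f_n$ are commuting, self-adjoint and fixed by $H$, and $\sigma(f_n)=f_{n+1}$. Let $f'$ be the unitary that exchanges the two copies of $\bigotimes_{M\leq m}W_M$. It is fixed by $G_0$.

Let $N>m$ and $f=\prod_{|n|\leq m+N}f_n$. Then $f\sigma^{-N}(f)$ is the product of the $f_n$ with
\[
n\in[-m-2N,-m-N-1]\cup[m+1,m+N].
\]
So it equals $e^{i\pi q}$ for a projection $q$ in the \cstar-algebra generated by these $f_n$. Define the $H$-invariant unitary
\[
w=f'\sum_{k=0}^{N-1}\sigma^k\big(fe^{i\pi kq/N}\big)\,(p_{N,k}\otimes\eins).
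\]
For $0\leq k<N$, the product $\sigma^k(f)$ contains every $f_n$ with $|n|\leq m$. The elements $\sigma^k(q)$ and $p_{N,k}\otimes\eins$ commute with $A_m\otimes A_m$. Hence $\ad(w)$ agrees with the flip on $A_m\otimes A_m$.

We have $\sigma^N(fe^{i\pi q})=f$, so the summand with $k=0$ is unchanged if we replace $k$ by $N$. Comparing summands gives $\|\sigma(w)-w\|\leq\pi/N$. Every compact subset of $G_0$ lies in finitely many cosets of $H$, so letting $m$ and $N$ tend to infinity proves the claim.
\end{proof}

\begin{nota} \label{the-action}
Let $G=G_0^3$. It acts on $A\otimes A\otimes A$, with the $i$-th copy of $G_0$ acting on the $i$-th factor. Let $\gamma$ be the diagonal action on
\[
\CD=\bigotimes_{\IN}(A\otimes A\otimes A).
\]
The group $G$ is second-countable and metabelian, and $\CD$ is the universal UHF algebra. By \ref{flip}, the $G$-action on $A^{\otimes 3}$ has approximately $G$-inner flip. The infinite tensor power of such an action is strongly self-absorbing by \cite[3.3]{SzaboI}. So $\gamma$ is strongly self-absorbing.

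Let $\CD^0$ be the fixed-point algebra of the compact normal subgroup $H^3\subset G$. For $g\in\IZ^3\subset G$, we write $\sigma_g=\gamma_g|_{\CD^0}$. An element of $\CD$ is \emph{local} if it lies in the product of finitely many of the matrix factors. Averaging over $H^3$ shows that the local elements of $\CD^0$ are dense in $\CD^0$.
\end{nota}

We first construct a unitary with trivial $K_1$-class. Let $E_0=\bigoplus_{(d,e,e')}M_d$. The sum runs over all triples in which $d\in\{1,2,3\}$ and $e,e'\in M_d$ are diagonal projections, subject to $e=e'$ if $d=1$. Put $s=\bigoplus e$ and $s'=\bigoplus e'$.

\begin{lemma} \label{lambda}
For each $N\geq 2$, there is a unital $*$-homomorphism $\lambda_N$ from $E_0$ to the $H$-fixed part of $\bigotimes_{n=-N}^0\CL(V_n)$ with $\lambda_N(s)=s_0$ and $\lambda_N(s')=s_{-N}$.
\end{lemma}
\begin{proof}
Choose an orthonormal basis of each space $\bigotimes_{n=-N}^0V_n^{a_n,b_n}$. Together these form a basis of weight vectors for $H$, in which $s_0$ and $s_{-N}$ are diagonal. We claim that a basis vector with $a_{-N}\neq a_0$ lies in a weight space of dimension at least two. This is clear if $a_n\neq b_n$ for some $n$. Otherwise there is $n$ with $-N\leq n<0$ and $b_n=a_n\neq a_{n+1}$. Both $b_n$ and $a_{n+1}$ are exponents of $z_{n+1}$, so interchanging them gives a different subspace of the same weight.

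Thus $s_0$ and $s_{-N}$ agree on each one-dimensional weight space. Partition the basis of every other weight space into sets of size two or three. On the span of each such set, and on each one-dimensional weight space, the pair $(s_0,s_{-N})$ determines one of the triples $(d,e,e')$. Let $E_0$ act there through the corresponding summand.
\end{proof}

The \emph{degree} of a map $[0,1]^3\to\GL_d(\IC)$ that equals $\eins$ on the boundary is its class in $\pi_3(\GL_d(\IC))$. This group is $\IZ$ for $d\geq 2$ and zero for $d=1$. The degree is additive under products and direct sums.

Choose a map $v: [0,1]^3\to\CU(E_0)$ that equals $\eins$ on the boundary and whose component at $(d,e,e')$ has degree $\Tr(e')-\Tr(e)$. We take the components with $d=1$ to be constant. For every unital $*$-homomorphism $\pi$ from $E_0$ to a matrix algebra, we then have
\begin{equation} \label{eq:degree}
\deg(\pi\circ v)=\Tr(\pi(s'))-\Tr(\pi(s)).
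\end{equation}
Let $E$ be the algebra of all $f\in\CC([0,1],E_0)$ for which there are $c_1,c_2\in\IC$ with
\[
f(0)=c_1s+c_2(\eins-s)\qquad\text{and}\qquad f(1)=c_1s'+c_2(\eins-s').
\]
Put $\CE=E\otimes\CC(\IR^2/\IZ^2)$. We view its elements as functions on $[0,1]\times\IR^2$ that are periodic in the last two variables. In particular, $v$ is a unitary in $\CE$.

\begin{lemma} \label{trivial-class}
The class of $v$ in $K_1(\CE)$ is zero.
\end{lemma}
\begin{proof}
Consider the extension
\[
0\to\CC_0((0,1),E_0)\to E\to\IC^2\to 0.
\]
Its exponential map sends the class of $(1,0)$ to $\pm([s']-[s])$, under the identification $K_1(\CC_0((0,1),E_0))\cong K_0(E_0)$. Under Bott periodicity, the class of $v$ in $K_1(\CC_0((0,1)^3,E_0))$ also corresponds to $\pm([s']-[s])$. Hence it lies in the range of the boundary map of the extension tensored with $\CC_0((0,1)^2)$. So it vanishes in $K_1(E\otimes\CC_0((0,1)^2))$, and therefore in $K_1(\CE)$.
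\end{proof}

For $N\geq 2$, define a unital $*$-homomorphism $\Lambda_N: \CE\to\CD^0$ by
\[
\Lambda_N(f)=\sum_{k\in\{0,\dots,N-1\}^3}\sigma^{k_1}\big(\lambda_N(f(k/N))\big)\,p_{N,k_1}\otimes p_{N,k_2}\otimes p_{N,k_3},
\]
where the right-hand side is placed in the $N$-th copy of $A^{\otimes 3}$ in $\CD$.

\begin{lemma} \label{Lambda}
The sequence $(\Lambda_N)_N$ defines a unital $*$-homomorphism $\Lambda: \CE\to\CF_\gamma\cap\CD'$.
\end{lemma}
\begin{proof}
Since $\sigma^N(\lambda_N(s'))=\lambda_N(s)$, we have
\[
\sigma^N\big(\lambda_N(f(1,t_2,t_3))\big)=\lambda_N(f(0,t_2,t_3))\qquad\text{for all}~f\in\CE.
\]
Together with periodicity, this shows that a summand of $\Lambda_N(f)$ with $k_i=0$ is unchanged if we replace $k_i$ by $N$. Let $g$ be a standard generator of $\IZ^3$. Comparing summands, we get
\[
\|\sigma_g(\Lambda_N(f))-\Lambda_N(f)\|\leq\max\set{\|f(t)-f(t')\| \mid \|t-t'\|_\infty\leq 1/N},
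\]
which tends to zero. So the range of $\Lambda$ lies in $\CF_\gamma$. It commutes with $\CD$ because $\Lambda_N$ takes values in the $N$-th tensor factor.
\end{proof}

Next we construct the representation that detects $\Lambda(v)$. Every matrix factor of $\CD$ has the form $\CL(X)$, where $X$ is a copy of some $V_n$ or $W_N$. We say that $X$ has \emph{colour} $i\in\{1,2,3\}$ if the $i$-th copy of $G_0$ acts on it. Choose subspaces $X^\circ\subset X$ as follows.
\begin{itemize}[leftmargin=*]
\item If $X=W_N$, then $X^\circ=\IC\delta_0$.
\item If $X=V_n$ has colour $2$ or $3$, then $X^\circ=V_n^{1,1}$.
\item If $X=V_n$ has colour $1$, then $X^\circ$ is $V_n^{0,0}$ for $n<0$, it is $V_0^{0,1}$ for $n=0$, and it is $V_n^{1,1}$ for $n>0$.
\end{itemize}
All of these are one-dimensional, except for the copies of $V_0^{0,1}$. The tensor product of the compressions $\CL(X)\to\CL(X^\circ)$ is thus a unital, completely positive map $\Pi: \CD\to M_{2^\infty}$. For $x\in\CD^0$ and $g\in\IZ^3$, put
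\[
\hat x(g)=\Pi(\sigma_{-g}(x)).
\]

\begin{lemma} \label{wall}
The restriction of $\Pi$ to $\CD^0$ is a $*$-homomorphism. If $x\in\CD^0$ is local, then:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item all values of $\hat x$ lie in one finite tensor factor $M_d\subset M_{2^\infty}$;
\item $\hat x(g)$ is a scalar whenever $|g_1|$ is sufficiently large;
\item $\hat x$ is periodic in $g_2$ and in $g_3$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider finitely many of the spaces $X$. On $\bigotimes X^\circ$, the following exponents are extremal among all weights of $\bigotimes X$. The exponent of each $z_{N,0}$ is maximal. In colours $2$ and $3$, the exponent of each $z_n$ is maximal. In colour $1$, the exponent of $z_n$ is minimal for $n\leq 0$ and maximal for $n\geq 1$. Conversely, these conditions force every tensor factor to lie in $X^\circ$. So $\bigotimes X^\circ$ is a full weight space for $H^3$, and it reduces every $H^3$-invariant operator. Hence $\Pi$ is multiplicative on the local elements of $\CD^0$, and thus on $\CD^0$.

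Let $x\in\CD^0$ be local. It involves only finitely many copies of $A^{\otimes 3}$, and $\IZ^3$ preserves each copy. This gives (i). If $|g_1|$ is large, then $\sigma_{-g}(x)$ involves no factor $V_0$ of colour $1$, which gives (ii). In colours $2$ and $3$, the choice of $V_n^\circ$ does not depend on $n$. So in (iii), any common multiple of the numbers $N$ for which $x$ involves $W_N$ is a period.
\end{proof}

We are ready for the main result of this section.

\begin{theorem} \label{counterexample}
Let $\gamma: G\curvearrowright\CD$ be the strongly self-absorbing action from \ref{the-action}. The unitary $u=\Lambda(v)$ has trivial class in $K_1(\CF_\gamma\cap\CD')$, but $u^\ell\notin\CU_0(\CF_\gamma)$ for every $\ell\geq 1$. In particular, neither $\CF_\gamma$ nor $\CF_\gamma\cap\CD'$ is $K_1$-injective.
\end{theorem}
\begin{proof}
The $K_1$-class of $u$ vanishes by \ref{trivial-class} and \ref{Lambda}. Suppose that $u^\ell\in\CU_0(\CF_\gamma)$. Then there is a finite chain of unitaries in $\CF_\gamma$ from $u^\ell$ to $\eins$, in which neighbours have distance less than $1/4$. By \ref{uniform}, averaging over $H^3$ changes a representing sequence of any of them only by a null sequence. After a further perturbation and polar decomposition, each of them is represented by a sequence of local unitaries in $\CD^0$. For a sufficiently large $N$, we thus obtain local unitaries
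\[
x_0=\Lambda_N(v)^\ell,\quad x_1,\quad\dots,\quad x_r=\eins
\]
in $\CD^0$ with
\begin{equation} \label{eq:chain}
\|x_i-x_{i+1}\|<\tfrac14\qquad\text{and}\qquad\|\sigma_g(x_i)-x_i\|<\tfrac14\quad\text{for}~g\in\{-1,0,1\}^3.
\end{equation}
We may also assume that $\|v(t)^\ell-v(t')^\ell\|<1/4$ whenever $\|t-t'\|_\infty\leq 1/N$.

By \ref{wall}, there are integers $d\geq 2$, $T\geq N$ and $Q\geq 1$ with the following property. Each $\hat x_i$ takes unitary values in $M_d$, is scalar for $|g_1|\geq T$, and has period $QN$ in $g_2$ and $g_3$. We choose $M_d$ so that it contains the image under $\Pi$ of the $N$-th copy of $A^{\otimes 3}$.

Let us compute $\hat x_0$. For $j\in\IZ$, consider the unital $*$-homomorphism
\[
\pi_j=\Pi\circ\sigma^{-jN}\circ\lambda_N: E_0\to M_d,
\]
where $\lambda_N$ is placed in colour $1$ of the $N$-th copy of $A^{\otimes 3}$. In colour $1$ we have $\Pi(s_n)=0$ for $n\leq 0$ and $\Pi(s_n)=\eins$ for $n\geq 1$. As $\pi_j(s)=\Pi(s_{-jN})$ and $\pi_j(s')=\Pi(s_{-(j+1)N})$, equation \eqref{eq:degree} yields
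\begin{equation} \label{eq:local-degrees}
\deg(\pi_{-1}\circ v)=-d\qquad\text{and}\qquad\deg(\pi_0\circ v)=0.
\end{equation}
For $j\notin\{-1,0\}$, the range of $\sigma^{-jN}\circ\lambda_N$ does not involve $V_0$. Then $\pi_j$ is a character, and so $\pi_j\circ v=\eins$. Define a continuous map $U: \IR^3\to\CU(M_d)$ by
\[
U(t)=\pi_j\big(v(t_1/N-j,\ t_2/N,\ t_3/N)\big)^\ell\qquad\text{for}~jN\leq t_1\leq(j+1)N.
\]
When $\Pi\circ\sigma_{-g}$ is applied to $\Lambda_N(v^\ell)$, only the summand with $k\equiv g$ modulo $N$ survives. This shows that $\hat x_0(g)=U(g)$ for all $g\in\IZ^3$.

Extend each $\hat x_i$ to a map $X_i: \IR^3\to M_d$ by multilinear interpolation on the unit cubes. Let $t$ lie in a unit cube with a vertex $g$. By \eqref{eq:chain}, both $X_i(t)$ and $X_{i+1}(t)$ are within distance $1/2$ of the unitary $\hat x_i(g)$. Likewise, $U(t)$ and $X_0(t)$ are within distance $1/4$ of $\hat x_0(g)$. So the linear homotopies between consecutive members of $U,X_0,\dots,X_r=\eins$ consist of invertible-valued maps. These maps have period $QN$ in $t_2$ and $t_3$, and they are scalar for $|t_1|\geq T$. With $Y=[-T,T]\times(\IR/QN\IZ)^2$, we conclude that
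\[
U: (Y,\partial Y)\to\big(\GL_d(\IC),\ \IC^\times\eins\big)
\]
is homotopic to the constant map as a map of pairs.

The integral cohomology of $\IC^\times$ vanishes in degrees $2$ and $3$. Therefore
\[
H^3(\GL_d(\IC),\IC^\times\eins)\cong H^3(\GL_d(\IC))\cong\IZ.
\]
Let $\omega$ be the generator that takes the value $1$ on a map of degree one. The homotopy above gives $U^*\omega=0$ in $H^3(Y,\partial Y)$. On the other hand, $U$ equals $\eins$ outside the interiors of $2Q^2$ cubes of side length $N$, namely $Q^2$ cubes for each of $j=-1$ and $j=0$. So the value of $U^*\omega$ on the fundamental class of $(Y,\partial Y)$ is the sum of the degrees of $U$ on these cubes. By \eqref{eq:local-degrees}, this sum is $-\ell dQ^2\neq 0$, a contradiction.
\end{proof}


\section{Concluding remarks}

\begin{rem}
By \ref{main}, unitary regularity of the absorbed action can be deleted from the hypotheses of other results as well. Examples are the theorem of Forough-Gardella \cite{ForoughGardella25} on absorption for equivariant bundles over finite-dimensional spaces, and the theorem of Li-Pagliero-Szab\'o \cite[Theorem A]{LiPaglieroSzabo25} on actions induced on corona algebras.
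\end{rem}

\begin{rem}
For the trivial group, \ref{main} says that $\CU(\CD)/\CU_0(\CD)$ is abelian for every strongly self-absorbing \cstar-algebra $\CD$. This is known from \cite{Winter11}, and \cite[5.5]{SzaboII} points out the lack of a proof that avoids $\CZ$-stability. The argument above is such a proof, and it does not use simplicity either. On the other hand, \ref{copies} and \ref{counterexample} show that exchangeability alone does not imply $K_1$-injectivity.
\end{rem}

The group in \ref{counterexample} is neither compact nor discrete, and the construction uses both the torus and the shift. For countable amenable groups, $\CF_\gamma$ is $K_1$-injective by equivariant $\CZ$-stability. We do not know the answer in the following two cases.

\begin{question}
Is $\CF_\gamma$ $K_1$-injective for every semi-strongly self-absorbing action of a compact group? Is this so for every countable discrete group?
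\end{question}


\end{document}
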